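\documentclass{elsart}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{frontmatter}
\title{Long Memory and Waiting Times from a Herding Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Large price changes in stock markets are power law distributed, their
correlations decay slowly, and the waiting times between them are far from
exponential. Herding models with a few components imitate the last two
properties only over a limited range of times. We show that herding alone
produces all three as exact asymptotic laws if the strategies form an infinite
chain. The tail exponent $\alpha$ and the correlation exponent $0<\gamma<1$
can be chosen independently. We prove that the waiting times follow a
stretched exponential whose exponent $\beta$ is fixed by
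$\beta/(1-\beta)=\gamma/(1-\gamma)+1/\alpha$. The model has five parameters,
and four if all links of the chain are equal.
\end{abstract}
\end{frontmatter}

\section{Introduction} \label{intro}
Several statistical properties are shared by most stock markets. The returns
are almost uncorrelated. Their distribution has a power law tail with an
exponent $\alpha$ of 3--4 \cite{Gop}. The correlation of the absolute returns,
or volatilities, decays roughly as $\tau^{-\gamma}$ with $\gamma\approx0.3$
\cite{Liu}. Large volatilities come in clusters, so that the waiting times
between them are broadly distributed \cite{Wag,Yam}. For intraday data a
stretched exponential with exponent $\beta=0.38\pm0.05$ has been fitted
\cite{Wang}.

Wagner \cite{Wag} asked whether herding is enough to produce such behaviour. He
reduced the Lux-Marchesi model \cite{LM} to Kirman's imitation dynamics
\cite{Kir} with three components and four parameters, and found by simulation
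a good description of the DAX. Whether the correlations decay exponentially or
as a power was left open. Power law tails were later derived analytically
\cite{ALW}, but the long memory of such models is only apparent \cite{AL}. The
most complete herding description known to us is the three state model of
Gontis et al.\ \cite{KG,Gon}. With exogenous noise, a feedback on the trading
activity and nine parameters it reproduces spectra and waiting times
numerically, the latter following a $3/2$ power law with a cutoff. The
distinction between this behaviour and true long memory is reviewed in
\cite{Kaz}.

Slow decay can be obtained by other means, for example by aggregating units
with different time scales \cite{Gra,CM}, or by letting agents switch between
activity and inactivity according to a score which performs a random walk
\cite{BGM}. For waiting times in long range correlated records the accepted
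rule is $\beta=\gamma$ \cite{Bun}. For Gaussian processes it is a theorem up
to a logarithmic factor \cite{NR,DM}.

In this paper we keep Kirman's transition rates and add neither feedback nor
external noise nor a memory of the agents. We only allow the fundamentalists to
withdraw from the market in steps, along a chain of inactive strategies. For
this model we derive the tail of the volatility and the power law decay of its
correlation, both with their amplitudes. We also prove matching upper and lower
bounds for the waiting times, which give
\begin{equation} \label{main}
\frac{\beta}{1-\beta}=\frac{\gamma}{1-\gamma}+\frac{1}{\alpha}\quad .
\end{equation}
To our knowledge this relation is new, and the three laws have not been
established together in any herding model. The chain itself is known in
statistical mechanics as the symmetric inclusion process, and its diffusion
limit as the Brownian energy process \cite{GKRV}. As in \cite{BGM} the memory
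goes back to the returns of a random walk. All our results are analytical, and
we make no new fit to data.

Section \ref{obs} defines the observables and section \ref{price} the price.
In section \ref{finite} we show that finitely many components always lead to
exponential laws. Section \ref{chain} introduces the chain and states the
results. The correlation function is derived in section \ref{corr} and the
waiting time distribution in section \ref{wait}. Section \ref{concl} gives the
conclusions.

\section{Observables} \label{obs}
Time is measured in days and $\av{\cdot}$ is the stationary average. For a
daily return $r(t)$ the volatility is $v(t)=|r(t)|$, with mean $v_{av}$ and
correlation function
\begin{equation}
C(\tau)=\frac{\av{v(0)v(\tau)}-v_{av}^2}{\av{v^2}-v_{av}^2}\quad .
\end{equation}
As in \cite{Wag} we fix a threshold $v_{min}>0$ and call a day with
$v\ge v_{min}$ an event. The mean waiting time between events is
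$\tau_0=1/\Prob(v\ge v_{min})$. Let $W(T)$ be the probability that the waiting
time after an event exceeds $T$, and $Q(T)$ the probability that $T$ given
consecutive days contain no event. Stationarity gives
$W(T)=\tau_0[Q(T)-Q(T+1)]$. Since $W$ decreases, we have for every integer
$n\ge2$
\begin{equation} \label{WQ}
\frac{\tau_0}{nT}\,[Q(T)-Q(nT)]\;\le\;W(T)\;\le\;\tau_0\,Q(T)\quad .
\end{equation}
We write $f\simeq g$ if $f/g\to1$. The letters $c,c'$ denote positive
constants which may change from line to line. They depend on the rates and on
$v_{min}$, but not on $T$ or on the length of the chain.

\section{Relation for the price} \label{price}
The market contains $n_+$ optimistic and $n_-$ pessimistic noise traders and
$n_f$ active fundamentalists. The daily change in the demand of the noise
traders is absorbed by the fundamentalists, each of whom trades in proportion
to the price change. Therefore $r\propto\Delta(n_+-n_-)/n_f$, which is
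equ.~(10) of \cite{Wag}. We keep $n_++n_-$ fixed, put
$x=(n_+-n_-)/(n_++n_-)$ and write $Y$ for $n_f$ in suitable units. Then
\begin{equation} \label{ret}
r(t)=\frac{\xi(t)}{Y(t)}\;,\qquad \xi(t)=x(t+1)-x(t)\quad .
\end{equation}
A constant factor has been dropped, since it cancels in $v/v_{av}$. The
simulations in \cite{Wag} use the daily change of $(n_+-n_-)/n_f$ instead. We
return to this variant at the end of section \ref{wait}.

\section{Models with finitely many components} \label{finite}
An agent changes from strategy $i$ to $k$ with the rate
\begin{equation} \label{rates}
\pi(i\to k)=b_{ik}\,(\alpha_k+n_k)\;,\qquad b_{ik}=b_{ki}\;,\quad\alpha_k>0\quad .
\end{equation}
The first term is spontaneous and the second describes herding. For many agents
the rescaled occupation numbers $y_k$ perform a diffusion with the generator
\begin{equation} \label{gen}
L=\sum_{i<k}b_{ik}\left[y_iy_k(\partial_i-\partial_k)^2
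 -(\alpha_ky_i-\alpha_iy_k)(\partial_i-\partial_k)\right]\quad .
\end{equation}
It conserves $\sum_k y_k$ and is reversible with respect to a Dirichlet
distribution \cite{GKRV,KS}. We write $P=e^L$ for the transition operator of
one day, and $\|f\|^2=\av{f^2}$.

Two components with $b_{+-}=b$ and $\alpha_\pm=\epsilon=a/b$ give the Kirman
model
\begin{equation} \label{kir}
L=b\,(1-x^2)\,\partial_x^2-2a\,x\,\partial_x\quad .
\end{equation}
The eigenfunctions of $-L$ are the Gegenbauer polynomials, with eigenvalues
$bn(n+2\epsilon-1)$. The spectral gap is therefore $2a$, with eigenfunction
$x$. The variance of $x(1)$ given $x(0)$ is a positive continuous function on
$[-1,1]$, so it is at least $2\delta^2$ for some $0<\delta<1$. For $|x'|\le1$
we have $|x(1)-x'|\le2$, and hence
$2\delta^2\le\delta^2+4\,\Prob(|x(1)-x'|\ge\delta\mid x(0))$. This gives
\begin{equation} \label{move}
\Prob\big(|x(1)-x'|\ge\delta\;\big|\;x(0)\big)\ge q=\delta^2/4\quad ,
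\end{equation}
which then holds for $|x'|>1$ as well.

Now take any finite connected set of strategies, as in the three component
model. Kim and Sau \cite{KS} proved that the gap $g$ of (\ref{gen}) is at least
$\min(1,\min_k\alpha_k)$ times the gap of the random walk with rates
$b_{ik}\alpha_k$. In particular $g>0$. If $v(t)$ is any function of the states
at $t$ and $t+1$ with finite variance, it follows that
$|C(\tau)|\le e^{-g(\tau-1)}$.

The waiting times have an exponential bound too, provided events occur at all.
Let $Jf(y)$ be the average of $1_{\{v(0)<v_{min}\}}f(y(1))$ given $y(0)=y$.
Then $\|J\|\le1$ and $\|J1\|<1$. For $\|f\|=1$ and $d=\|f-\av{f}\|$ we have both
$\|JPf\|\le\|J1\|+d$ and $\|JPf\|^2\le1-(1-e^{-2g})d^2$. Hence $\|JP\|<1$.
Inspecting only every second day we find $Q(2n)\le\|JP\|^n$.

No finite model of the type (\ref{rates}) can therefore have power law
correlations or stretched exponential waiting times at large times. The same is
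true for the two Langevin equations simulated in \cite{Wag}, which for
independent noises describe two Kirman processes.

\section{Chain model} \label{chain}
The noise traders follow (\ref{kir}). Independently of them, $N$ other agents
are distributed over strategies $k=0,\dots,K$. Those with $k=0$ are the active
fundamentalists. Those with $k\ge1$ do not trade, and $k$ measures how far they
have withdrawn from the market. In (\ref{rates}) we take all $\alpha_k=\alpha$
and couple only neighbouring strategies,
\begin{equation}
b_{k-1,k}\equiv b_k=b_f\,k^{-s}\;,\qquad s>-1\quad .
\end{equation}
We put $y_k=(K+1)\alpha\,n_k/N$ and $Y=y_0$, and let first $N$ and then $K$ go
to infinity in the stationary state. The parameters are $a,b,\alpha,b_f$ and
$s$.

With the abbreviations
\begin{equation} \label{R}
\gamma=\frac{1}{2+s}\;,\qquad
R(\tau)=\frac{1}{\Gamma(1+\gamma)}
\left(\frac{\gamma^2}{\alpha b_f\,\tau}\right)^{\gamma}
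\end{equation}
our results are the following. The volatility has the tail
\begin{equation} \label{tail}
\Prob(v\ge v_{min})\simeq\frac{\av{|\xi|^\alpha}}{\Gamma(1+\alpha)}\;
v_{min}^{-\alpha}\qquad(v_{min}\to\infty)\quad .
\end{equation}
For $\alpha>2$, where its variance is finite, the correlation function obeys
\begin{equation} \label{C}
C(\tau)\simeq\frac{v_{av}^2}{\av{v^2}-v_{av}^2}\;\frac{R(\tau)}{\alpha}
\qquad(\tau\to\infty)\quad .
\end{equation}
For every $\alpha>0$, every threshold $v_{min}>0$ and all sufficiently large
$T$
\begin{equation} \label{W}
\exp(-c'\,T^\beta)\;\le\;W(T)\;\le\;\exp(-c\,T^\beta)\quad ,
\end{equation}
with $\beta$ given by (\ref{main}).

We first show that the limit $K\to\infty$ exists. Let $\nu$ be the distribution
under which the $y_k$ are independent with density
$y^{\alpha-1}e^{-y}/\Gamma(\alpha)$. It is reversible for $L$. Since $L$ is
invariant under $y\to\lambda y$, the process started from $\nu$ equals the
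process with $\sum_k y_k=(K+1)\alpha$ multiplied by an independent constant
factor. This factor has mean 1 and variance $1/((K+1)\alpha)$, so both
processes have the same limit. From now on we use $\nu$.

For integers $\eta_k\ge0$ put $e_\eta=\prod_ky_k^{\eta_k}/(\alpha)_{\eta_k}$,
where $(\alpha)_n=\Gamma(\alpha+n)/\Gamma(\alpha)$. Differentiation gives the
duality relation of \cite{GKRV},
\begin{equation} \label{dual}
Le_\eta=\sum_{i,k}b_{ik}\,\eta_i\,(\alpha+\eta_k)\,
(e_{\eta^{i\to k}}-e_\eta)\quad ,
\end{equation}
where $\eta^{i\to k}$ has one unit moved from $i$ to $k$. Thus the exponents
$\eta$ move like finitely many agents with the rates (\ref{rates}). Moreover
$\av{e_\eta}=1$, and multiplying $e_\eta$ by $y_0$ adds one agent at $k=0$ and
a factor $\alpha+\eta_0$. A moment $\av{Y(t_1)\cdots Y(t_n)}$ is therefore the
average of a bounded function of the paths of $n$ agents inserted at $k=0$.
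Because $b_k\le b_fk$, the probability that one of them reaches $K$ in a given
time tends to zero, and the moment converges. Since $Y$ has an exponential
moment, the joint distributions of the $Y(t_i)$ converge as well.

Equ.~(\ref{tail}) now follows from
$\Prob(Y\le y)\simeq y^\alpha/\Gamma(1+\alpha)$ for $y\to0$, because $\xi$ is
bounded and independent of $Y$. From $\av{x(0)x(\tau)}=\av{x^2}e^{-2a\tau}$ and
the Schwarz inequality for $1/Y$ we also obtain, for $\alpha>2$ and $\tau\ge1$,
\begin{equation}
\frac{|\av{r(0)r(\tau)}|}{\av{r^2}}\le
\frac{1-e^{-2a}}{2}\,e^{-2a(\tau-1)}\le a\,e^{-2a(\tau-1)}\quad .
\end{equation}
None of the exponents depends on $a$, so the correlation of the signed returns
can be made as small as we wish.

\section{Correlation function} \label{corr}
In systems with a conservation law the decay of a local quantity is governed by
its dependence on the density \cite{JLQY}. Orthogonal polynomials make this
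explicit, as in \cite{ACR}.

Start $n$ agents at $k=0$ and let $p_{nj}(t)$ be the probability that $j$ of
them are there at time $t$. Put $R_n=p_{nn}$ and $e_j(Y)=Y^j/(\alpha)_j$. Let
$Sf$ be the average of $f(Y(t))$ given $Y(0)$. Using (\ref{dual}) and averaging
over $y_1,y_2,\dots$ we find
\begin{equation} \label{S}
Se_n=\sum_{j\le n}p_{nj}\,e_j\quad .
\end{equation}
By reversibility $S$ is symmetric, and by (\ref{S}) it does not raise the degree
of a polynomial. Its eigenfunctions are therefore the Laguerre polynomials
$h_n=\sum_j(-1)^j\binom{n}{j}e_j$, with eigenvalues $R_n$. Inserting the inverse
relation $e_n=\sum_i(-1)^i\binom{n}{i}h_i$ in (\ref{S}) and comparing the
coefficients of $h_2$ gives
\begin{equation}
\binom{n}{2}R_2=\sum_j\binom{j}{2}p_{nj}\ge\binom{n}{2}R_n\quad .
\end{equation}
Hence $0\le R_n\le R_2$ for $n\ge2$. These relations pass to the limit
$K\to\infty$. Since $h_1=1-Y/\alpha$ has $\|h_1\|^2=1/\alpha$, the expansion of
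any square integrable $f$ yields
\begin{equation} \label{lag}
0\le\Cov\big(f(Y(0)),f(Y(t))\big)-\frac{\av{(\alpha-Y)f}^2}{\alpha}\,R_1(t)
\le\av{f^2}R_2(t)\quad .
\end{equation}

It remains to find $R_1$ and $R_2$. Consider a reversible Markov chain with
weights $\mu$ and conductances $\mu(i)\pi(i\to j)$. Its return probability to a
state $o$ decreases in time, and the Laplace transform $\hat R$ of this
probability satisfies the Dirichlet principle
\begin{equation} \label{var}
\frac{\mu(o)}{\hat R(\lambda)}=\inf_{f(o)=1}\Big[\lambda\sum_i\mu(i)f(i)^2
+\sum_{\{i,j\}}\mu(i)\pi(i\to j)\,(f(i)-f(j))^2\Big]\quad .
\end{equation}
For one agent $\mu=1$ and the conductances are $\alpha b_k$. As in the theory of
strings \cite{Kas} we use the resistance
\begin{equation} \label{res}
z_k=\sum_{j=1}^k\frac{1}{\alpha b_j}\simeq\frac{k^{1+s}}{(1+s)\alpha b_f}
\end{equation}
as coordinate. Let $\kappa(z)$ be the number of $k\ge0$ with $z_k\le z$. The
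infimum may be restricted to functions decreasing to zero. Linear interpolation
and a partial integration turn (\ref{var}) into
\begin{equation} \label{string}
\frac{1}{\hat R_1(\lambda)}=\inf_{f(0)=1}\int_0^\infty
\left[f'^2+\lambda\,\kappa\,(-f^2)'\right]dz\quad .
\end{equation}
Let $I(\lambda)$ be the same infimum with $\kappa$ replaced by
$\kappa_0=((1+s)\alpha b_fz)^{1/(1+s)}$. For each $0<\theta<1$ there is a
$c_\theta$ with $|\kappa-\kappa_0|\le\theta\kappa_0+c_\theta$. As $(-f^2)'$ is
a probability density,
\begin{equation} \label{sand}
I((1-\theta)\lambda)-c_\theta\lambda\le1/\hat R_1(\lambda)
\le I((1+\theta)\lambda)+c_\theta\lambda\quad .
\end{equation}
In the continuous variable $k=\kappa_0(z)$, the infimum $I$ is the Dirichlet
principle for the equation
$\partial_tp=\alpha b_f\,\partial_k(k^{-s}\partial_kp)$ with reflection at
$k=0$. One checks by differentiation that its normalized solution starting at
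the origin is
\begin{equation}
p(t,k)=R(t)\,\exp\left(-\frac{\gamma^2k^{2+s}}{\alpha b_f\,t}\right)\quad ,
\end{equation}
with $R$ from (\ref{R}). Thus $1/I$ is the Laplace transform of $R(t)$, and
$I\propto\lambda^{1-\gamma}$. The terms $c_\theta\lambda$ in (\ref{sand}) are
negligible for $\lambda\to0$, so $\hat R_1\simeq1/I$. By Karamata's Tauberian
theorem \cite{Fel}, a monotone function whose Laplace transform is asymptotic to
that of $ct^{-\gamma}$, $0<\gamma<1$, is itself asymptotic to $ct^{-\gamma}$.
Therefore $R_1(t)\simeq R(t)$.

Two labelled agents at $(i,j)$ are reversible with $\mu=1+\delta_{ij}/\alpha$.
The conductance of a step $i\to i'$ is
$\alpha b_{ii'}(1+\delta_{ij}/\alpha)(1+\delta_{i'j}/\alpha)$. Weights and
conductances are at least those of two independent agents, so (\ref{var})
implies
\begin{equation}
\hat R_2(\lambda)\le\Big(1+\frac1\alpha\Big)
\int_0^\infty e^{-\lambda t}R_1(t)^2\,dt=o(\lambda^{\gamma-1})\quad .
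\end{equation}
By monotonicity $R_2(t)\le e\,\hat R_2(1/t)/t=o(t^{-\gamma})$.

Now let $F(v)$ be any function with finite variance, and let $f(Y)$ be the
average of $F(|\xi|/Y)$ over $\xi$. We condition on the path of $Y$ and use the
gap $2a$ of the noise traders. This shows that the covariances of $F(v)$ and of
$f(Y)$ at lag $\tau$ differ by at most $\av{F^2}e^{-2a(\tau-1)}$. The variable
$Y/\lambda$ has the density
$\lambda^\alpha y^{\alpha-1}e^{-\lambda y}/\Gamma(\alpha)$, so
$\av{(\alpha-Y)f}$ is the derivative of $\av{F(\lambda v)}$ at $\lambda=1$.
From (\ref{lag}) we arrive at
\begin{equation} \label{genF}
\Cov\big(F(v(0)),F(v(\tau))\big)=
\left(\frac{d\av{F(\lambda v)}}{d\lambda}\Big|_{\lambda=1}\right)^2
\frac{R(\tau)}{\alpha}+o(\tau^{-\gamma})\quad .
\end{equation}
The choice $F=v$ proves (\ref{C}). Taking for $F$ the indicator of an event
gives
\begin{equation} \label{clus}
\tau_0\,\Prob\big(v(\tau)\ge v_{min}\mid v(0)\ge v_{min}\big)-1\simeq
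\left(\frac{d\ln\tau_0}{d\ln v_{min}}\right)^2\frac{R(\tau)}{\alpha}\quad .
\end{equation}
The density of $v$ is positive on $(0,\infty)$, so the right hand side never
vanishes. There is clustering at every threshold, as observed for the DAX in
\cite{Wag}, and its dependence on the threshold is fixed by the curve
$\tau_0(v_{min})$.

\section{Waiting times} \label{wait}
The proof of (\ref{W}) is guided by a balance familiar from trapping problems
\cite{DV}. Suppose the first $\ell$ strategies are overpopulated by a factor
$M$. This has a probability of order $e^{-cM\ell}$. Keeping the excess from
leaking away costs a factor $e^{-cT/z_\ell}$, and events still occur at a rate
$M^{-\alpha}$. To make the three costs equal we put
\begin{equation} \label{scales}
\Lambda=T^{1-\beta}\;,\qquad M=\Lambda^{1/\alpha}\;,\qquad
\ell=\lceil\Lambda^{1/(1+s)}\rceil\quad .
\end{equation}
Since $1/(1+s)=\gamma/(1-\gamma)$, relation (\ref{main}) is exactly the
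condition $M\ell\simeq T/\Lambda=T^\beta$.

We now prove
\begin{equation} \label{Q}
\exp(-c'T^\beta)\le Q(T)\le\exp(-cT^\beta)
\end{equation}
for large $T$, uniformly in $K\ge2\ell$. The bounds then hold for $K=\infty$,
because $v=v_{min}$ has probability zero. They imply (\ref{W}) by (\ref{WQ}), if
we fix $n$ with $cn^\beta\ge2c'$. Our tool is the Dirichlet form
\begin{equation}
D(f)=-\av{fLf}=\sum_kD_k(f)\;,\qquad
D_k(f)=b_k\av{y_{k-1}y_k(\partial_{k-1}f-\partial_kf)^2}\quad .
\end{equation}
The polynomials form a core for $D$, since $L$ does not raise their degree.
Bounded Lipschitz functions belong to its domain, since the motion stays on
compact simplices.

\emph{Lower bound.} Since $|\xi|\le2$, no event occurs on a day on which $y$
lies in $G=\{y_0>2/v_{min}\}$. The operator $P_G=1_GP1_G$ is positive
semidefinite and has a nonnegative kernel. For $0\le f\le1_G$, Jensen's
inequality for its spectral measure gives
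\begin{equation} \label{jen}
Q(T)\ge\av{fP_G^{T-1}f}\ge
\|f\|^2\left(1-\frac{\av{f(1-P)f}}{\|f\|^2}\right)^{T-1}\quad .
\end{equation}
We choose the profile $m_k=M$ for $k\le\ell$ and $m_k=\max(1,M\ell^2/k^2)$ for
$k>\ell$. Let $\tilde\nu$ be the distribution of $(m_ky_k)$ under $\nu$. Then
\begin{equation}
\frac{d\tilde\nu}{d\nu}=\frac{e^U}{Z}\;,\qquad
U=\sum_k\Big(1-\frac{1}{m_k}\Big)y_k\ge0\;,\qquad
Z=\prod_km_k^\alpha\ge1\quad .
\end{equation}
The mean of $U$ under $\tilde\nu$ is $\alpha\sum_k(m_k-1)\le3\alpha M\ell$. With
$H=6\alpha M\ell$ we therefore have $\tilde\nu(U\le H)\ge1/2$. Define
\begin{equation}
\phi=\min\big(1,e^{(U-H)/2}\big)\;,\qquad\zeta=Ze^{-H}\quad .
\end{equation}
Then $\phi^2d\nu\le\zeta\,d\tilde\nu$, with equality on $\{U\le H\}$. It follows
that
\begin{equation} \label{norm}
\|\phi\|^2\ge\zeta/2\;,\qquad
\|\phi1_{G^c}\|^2\le\zeta\,\tilde\nu(G^c)\le c\,\zeta M^{-\alpha}
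=c\,\zeta/\Lambda\quad .
\end{equation}
The ratio $\theta_k=\sqrt{m_{k-1}/m_k}$ equals 1 for $k\le\ell$, and lies
between 1 and $k/(k-1)$ for $k>\ell$. Under $\tilde\nu$ the mean of
$y_{k-1}y_k$ is $\alpha^2m_{k-1}m_k$. Hence
\begin{equation} \label{Dphi}
D(\phi)\le\frac{\zeta\alpha^2}{4}\sum_kb_k\Big(\theta_k-\frac1{\theta_k}\Big)^2
\le\zeta\alpha^2\sum_{k>\ell}\frac{b_k}{(k-1)^2}\le c\,\zeta/\Lambda\quad .
\end{equation}
Take $f=\phi1_G=\phi-\phi1_{G^c}$. By (\ref{norm}), $\|f\|^2\ge\zeta/4$ for
large $T$. The operator inequalities $0\le1-P\le1$ and $1-P\le-L$ give
\begin{equation}
\av{f(1-P)f}\le2D(\phi)+2\|\phi1_{G^c}\|^2\le c\,\zeta/\Lambda\quad .
\end{equation}
Equ.~(\ref{jen}) now yields $Q(T)\ge\frac14e^{-H}(1-c/\Lambda)^T$, which is the
lower bound in (\ref{Q}).

\emph{Upper bound.} We introduce the sets
\begin{equation}
A=\{y_0\le\delta/v_{min}\}\;,\qquad
B=\Big\{\sum_{k<2\ell}y_k\le M\ell\Big\}
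\end{equation}
and the weight $w=(1-q1_A)1_B$. Condition on the whole path of $y$. By
(\ref{move}), a day with $y\in A$ is an event with probability at least $q$,
whatever the earlier history of $x$. Therefore
\begin{equation} \label{FK}
Q(T)\le\av{\prod_{t=1}^Tw(y(t))}+T\nu(B^c)
\le\|\sqrt w\,P\sqrt w\|^{T-1}+T\nu(B^c)\quad .
\end{equation}
From $\av{e^{y_k/2}}=2^\alpha$ we get
$\nu(B^c)\le2^{2\alpha\ell}e^{-M\ell/2}\le e^{-cT^\beta}$ for large $T$. To
control the operator norm we show that for all $f$
\begin{equation} \label{key}
\|f1_B\|^2\le c\Lambda\left[\|f1_A\|^2+D(f)\right]\quad .
\end{equation}

Let $\bar f_k$ be the average of $f$ over $y_{k-1}-y_k$, with the sum
$y_{k-1}+y_k$ and all other variables held fixed. Under this condition the link
$k$ is a Kirman model (\ref{kir}). Its gap is $2\alpha b_k$ whatever the value
of the sum, so
\begin{equation} \label{poin}
\|f-\bar f_k\|^2\le\frac{D_k(f)}{2\alpha b_k}\quad .
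\end{equation}
The exchange $\sigma_k$ of $y_{k-1}$ and $y_k$ leaves $\nu$ and $\bar f_k$
invariant. Thus $\|f\circ\sigma_k-f\|^2\le2D_k(f)/(\alpha b_k)$.

Next we use the moving particle argument known from hydrodynamic limits
\cite{KL}. For $0\le j<\ell$ let $\Pi_j$ be the permutation which carries the
pair $(y_{2j},y_{2j+1})$ to the positions $(0,1)$ by successive exchanges. It
uses each link $k<2\ell$ at most twice. The triangle and Schwarz inequalities,
together with (\ref{res}) and (\ref{scales}), give
\begin{equation}
\|f\circ\Pi_j-f\|^2\le
\Big(2\sum_{k<2\ell}\sqrt{\frac{2D_k(f)}{\alpha b_k}}\,\Big)^2
\le8z_{2\ell}D(f)\le c\Lambda D(f)\quad .
\end{equation}
Put $E_j=\{y_{2j}+y_{2j+1}\le2M\}$. On $B$ at least half of these $\ell$
conditions hold, so $1_B\le(2/\ell)\sum_j1_{E_j}$. Since
$\|(f\circ\Pi_j)1_{E_j}\|=\|f1_{E_0}\|$, we obtain
\begin{equation} \label{step1}
\|f1_B\|^2\le4\|f1_{E_0}\|^2+c\Lambda D(f)\quad .
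\end{equation}

The ratio $y_0/(y_0+y_1)$ has a beta distribution with parameters
$(\alpha,\alpha)$ and is independent of $y_0+y_1$. On $E_0$ the conditional
probability of $A$, given this sum, is therefore at least
$c'M^{-\alpha}=c'/\Lambda$. As $\bar f_1$ does not depend on the ratio,
$\|\bar f_11_{E_0}\|^2\le c\Lambda\|\bar f_11_A\|^2$. Replacing $\bar f_1$ by
$f$ on both sides with the help of (\ref{poin}) gives
\begin{equation} \label{step2}
\|f1_{E_0}\|^2\le c\Lambda\left[\|f1_A\|^2+D(f)\right]\quad .
\end{equation}
Equs.~(\ref{step1}) and (\ref{step2}) prove (\ref{key}).

Finally consider
\begin{equation}
\Delta=\|f\|^2+D(f)-\av{wf^2}=\|f1_{B^c}\|^2+q\|f1_{A\cap B}\|^2+D(f)\quad .
\end{equation}
It is at least $q[\|f1_A\|^2+D(f)]$, and also at least $\|f1_{B^c}\|^2+D(f)$.
With (\ref{key}) this shows $\|f\|^2+D(f)\le c\Lambda\Delta$, which means
\begin{equation}
\av{wf^2}\le\Big(1-\frac{c'}{\Lambda}\Big)\left[\|f\|^2+D(f)\right]\quad .
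\end{equation}
For $f=P^{1/2}h$ the last bracket equals $\av{h(1-L)e^Lh}\le\|h\|^2$. Hence
\begin{equation}
\|\sqrt w\,P\sqrt w\|=\|\sqrt w\,P^{1/2}\|^2\le1-c'/\Lambda\quad .
\end{equation}
Inserting this in (\ref{FK}) gives the upper bound in (\ref{Q}) and completes
the proof of (\ref{W}).

The same proof applies to the variant $v(t)=|x(t+1)/Y(t+1)-x(t)/Y(t)|$ mentioned
in section \ref{price}. The inequality $v\le1/Y(t)+1/Y(t+1)$ gives the lower
bound. Equ.~(\ref{move}) with $x'=x(t)Y(t+1)/Y(t)$ gives the upper bound. These
two facts also show that the tail exponent is again $\alpha$. The results of
section \ref{corr} have been proved only for the return (\ref{ret}).

\section{Conclusions} \label{concl}
Herding alone yields nearly uncorrelated returns, power law tails, power law
volatility correlations and stretched exponential waiting times. Within the
class (\ref{rates}) the last two require infinitely many strategies. For a
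finite chain with a fixed number of agents they are cut off exponentially at
large times. No distribution of time scales has to be put in. The uniform chain
$s=0$ has four parameters, as many as the three component model, and gives
$\gamma=1/2$ and $\beta=(\alpha+1)/(2\alpha+1)$. Other values of $\gamma$
require the graded rates $s\ne0$, which are an assumption of the model. We have
not addressed the multifractal scaling of moments.

The waiting time exponent is not a free parameter. Relation (\ref{main}) reduces
to the Gaussian rule $\beta=\gamma$ for $\alpha\to\infty$, but for fat tails it
gives $\beta>\gamma$. The reason is that even in a well populated market the
active fundamentalists may withdraw together for a short time, which ends the
quiet period. With $\gamma=0.3$ and $\alpha$ between 3 and 4 we find $\beta$
between 0.43 and 0.40, close to the value $0.38\pm0.05$ of \cite{Wang}. This
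comparison is only indicative. Our law is asymptotic, whereas the fit covers a
finite range, and fitted exponents vary with the threshold \cite{Wang2}. A
measurement of all three exponents on the same long record would test the
herding chain without any adjustable constant.

\end{document}
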